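# Symplectic normal forms and rigidity for all singular fibers of Gelfand–Cetlin systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit real-analytic symplectic normal form for the Gelfand–Cetlin system near every fiber of every unitary or orthogonal coadjoint orbit. It depends only on the pattern of equalities, matches the eigenvalue functions exactly, and holds over the whole open star of a face of the polytope. On regular unitary orbits we classify the singularities completely. In particular, two of them are topologically equivalent if and only if they are symplectically equivalent.

## 1. Introduction

Write $X^{[k]}$ for the upper-left $k\times k$ corner of a matrix $X$. Let $\mathcal O_\lambda$ be the set of Hermitian $n\times n$ matrices with spectrum $\lambda_1\ge\dots\ge\lambda_n$. Its symplectic form is $\omega_Z([\xi,Z],[\eta,Z])=i\operatorname{tr}(Z[\xi,\eta])$. We call $\lambda$ *regular* if its entries are distinct.

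The Gelfand–Cetlin system [GS1] is the map $F=(F_{j,k})_{1\le j\le k\le n}$, where $F_{j,k}(Z)$ is the $j$-th largest eigenvalue of $Z^{[k]}$. We call $(j,k)$ a *position* in *row* $k$. The image of $F$ is the polytope $\Delta_\lambda$ of arrays $y$ with top row $y_{j,n}=\lambda_j$ that satisfy the *chains*
$$y_{1,k}\ge y_{1,k-1}\ge y_{2,k}\ge\dots\ge y_{k-1,k-1}\ge y_{k,k},\qquad 1\le k\le n. \tag{1}$$

**Previous results.** Bouloc, Miranda and Zung [BMZ] proved that every fiber of $F$ is a smooth isotropic submanifold and a two-stage quotient of a compact group. Cho, Kim and Oh [CKO] independently proved smoothness and isotropy, and described the fibers as iterated bundles. Cho and Kim [CK] treated orthogonal orbits. Carlson and Lane [CL] expressed the fibers as explicit balanced products and computed their cohomology. Choi and Kim [ChK] recently described the maximal torus action on these products.

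Much less was known about the system *near* a fiber. The nondegenerate fibers are covered by general theory [MZ]. Alamiddine [Al] showed that near the fiber $S^3$ for $n=3$, the system is modelled on the geodesic flow of the round sphere. Lane [La] computed the equivariant normal form for a single step $U(n-1)\subset U(n)$. Carlson and Lane obtained weak normal forms over one face or two adjoining faces, and listed the normal form problem as open. It is the Gelfand–Cetlin case of Zung's Problem 2.9 in [BMMT], where symplectic invariants are also listed as open.

**New results.**

- Theorem A gives the symplectic normal form near every fiber of every unitary orbit. Restricting it to the central fiber recovers the smoothness, isotropy and quotient structure proved in [BMZ].
- Theorem B gives the complete topological and symplectic classification on regular orbits.
- Theorem C gives the normal form for orthogonal orbits.

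The main step is an explicit factorization of a symplectic cross-section of $T^*U(k)$. Cross-sections are due to Guillemin and Sternberg [GS2]. Our coordinates and factorization are modelled on those of the "triangles" in bow varieties [NT].

## 2. The model and the theorems

### Blocks

A *type* is a triple $(d,e,\varepsilon)$, with $d,e\ge0$, of one of the following kinds:

- *up* ($\uparrow$): $e=d+1$ and $\varepsilon=0$;
- *down* ($\downarrow$): $d=e+1$ and $\varepsilon=0$;
- *flat* ($\pm$): $d=e\ge1$ and $\varepsilon=\pm1$.

Put $m=\max(d,e)$. The *block* $\mathfrak B$ of this type consists of the triples $(g,X,z)$, where $g\in U(m)$ and $X$ is Hermitian of size $m$. Here $z\in\mathbb C^d$ for flat types, and $z=0$ otherwise. Define
$$\theta=-i\operatorname{tr}(Xg^{-1}dg)-\varepsilon\operatorname{Im}(z^*dz),\qquad A=(gXg^*)^{[d]}-\varepsilon zz^*,\qquad B=X^{[e]}.$$
Then $(\mathfrak B,d\theta)$ is the symplectic manifold $T^*U(m)$ or $T^*U(m)\times\mathbb C^m$. In every case its dimension is $d^2+d+e^2+e$.

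Embed $U(d)$ and $U(e)$ in the upper-left corner of $U(m)$. The group $U(d)\times U(e)$ acts by
$$(a,b)\cdot(g,X,z)=(agb^{-1},\,bXb^{-1},\,az).$$
The action preserves $\theta$. On the vector field generated by $(\xi,\eta)$, the form $\theta$ has value
$$-i\operatorname{tr}(A\xi)+i\operatorname{tr}(B\eta). \tag{2}$$
Thus the moment map is $(A,-B)$.

### Patterns

Fix $\Lambda\in\Delta_\lambda$. Its *open star* $\operatorname{St}\Lambda$ is the set of $y\in\Delta_\lambda$ at which every inequality that is strict at $\Lambda$ is still strict.

Cut each chain (1) at the inequalities that are strict at $\Lambda$, and call the pieces *segments*. On a segment $\sigma$ of the $k$-th chain, $\Lambda$ has a constant value $c_\sigma$. The segment has $d_\sigma$ positions in row $k-1$ and $e_\sigma$ positions in row $k$. If $d_\sigma=e_\sigma$, give it the sign $+$ when its first position is in row $k$, and $-$ otherwise. Each segment now has a type, and hence a block $\mathfrak B_\sigma$.

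A *cluster* $\gamma$ is a maximal set of positions in one row on which $\Lambda$ is constant. It is the upper row of a unique segment $\gamma^-$. Unless it lies in row $n$, it is also the lower row of a unique segment $\gamma^+$.

Let $\Gamma$ be the graph on all positions whose edges join consecutive positions of a segment. Its connected components are the *islands*. The *word* of an island lists the types of its segments from bottom to top.

### The model

Let $H=\prod_\gamma U(|\gamma|)$ act on $\prod_\sigma\mathfrak B_\sigma$. The factor indexed by $\gamma$ acts as $U(e)$ on $\mathfrak B_{\gamma^-}$ and as $U(d)$ on $\mathfrak B_{\gamma^+}$.

This action is already free on $G=\prod_\sigma U(m_\sigma)$. Indeed, suppose $h$ fixes $g$ and is trivial below row $k$. For $\gamma$ in row $k$ we have $g_{\gamma^-}h_\gamma^{-1}=g_{\gamma^-}$, so $h_\gamma=1$.

With the convention $A_{\gamma^+}=0$ for $\gamma$ in row $n$, the reduction
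$$M_\Lambda=\Big\{p\in\prod_\sigma\mathfrak B_\sigma:\ B_{\gamma^-}=A_{\gamma^+}\text{ for all }\gamma\Big\}\Big/H \tag{3}$$
is therefore a real-analytic symplectic manifold. Define an array-valued map $\Phi$ on it by
$$(\Phi-\Lambda)|_\gamma=\text{the decreasingly ordered spectrum of }B_{\gamma^-}.$$

The following facts are immediate.

- $M_\Lambda=\prod_C M_C$, with one factor for each island $C$. The factor $M_C$ depends only on the word of $C$.
- $\Phi^{-1}(\Lambda)$ is the *zero section* $\{X=0,\ z=0\}$. It is the isotropic submanifold $Y=G/H=\prod_CY_C$.
- The dilation $(g,X,z)\mapsto(g,tX,\sqrt t\,z)$, $t>0$, multiplies both the symplectic form and $\Phi-\Lambda$ by $t$.
- If $C$ has no flat segment, then $M_C=T^*Y_C$, by cotangent reduction.

**Theorem A.** *For every $\lambda$ and every $\Lambda\in\Delta_\lambda$, the set $\Phi^{-1}(\operatorname{St}\Lambda)$ is open in $M_\Lambda$, and there is an explicit real-analytic symplectomorphism*
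$$\Psi:F^{-1}(\operatorname{St}\Lambda)\longrightarrow\Phi^{-1}(\operatorname{St}\Lambda)\qquad\text{with}\qquad\Phi\circ\Psi=F.$$

The stars of the vertices cover $\Delta_\lambda$, so finitely many such charts cover $\mathcal O_\lambda$.

**Corollary.** (i) *Suppose $F^{-1}(\Lambda)$ is Lagrangian. Then $M_\Lambda=T^*Y$, and $\Psi$ carries*
$$\tfrac12\sum_\sigma\ \sum_{v\text{ in the longer row of }\sigma}(F_v-\Lambda_v)^2$$
*to the geodesic Hamiltonian of a metric of nonnegative curvature on $Y$. It carries the power sums $\sum_{v\in\gamma}(F_v-\Lambda_v)^j$ to integrals that are polynomial in the momenta.*

(ii) *Suppose $\lambda\in\mathbb Z^n$. The prequantum connection has trivial holonomy on $F^{-1}(\Lambda)$ if and only if $\Lambda$ is integral.*

Part (i) extends Alamiddine's model to all Lagrangian fibers. Part (ii) is the Bohr–Sommerfeld statement proposed as future work in [CL].

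### Classification

Let $\lambda$ be regular. The lowest and highest clusters of each island then have size one. Cut the word of each island at all clusters of size one, and discard the letters with $d=0$ or $e=0$. A remaining piece is a *bridge* if it has one letter, and a *core* otherwise. Consider two moves on cores.

- *Rotation:* read the word backwards and exchange $\uparrow$ with $\downarrow$.
- *Flip:* change all the signs lying between two chosen clusters of size two.

An *equivalence* from $(F,\Lambda)$ to $(F',\Lambda')$ is a homeomorphism $F^{-1}(W)\to F'^{-1}(W')$, where $W,W'$ are open neighborhoods of $\Lambda,\Lambda'$. It must map fibers onto fibers, and $F^{-1}(\Lambda)$ onto $F'^{-1}(\Lambda')$.

**Theorem B.** *Let $\lambda,\lambda'\in\mathbb R^n$ be regular, and let $\Lambda\in\Delta_\lambda$ and $\Lambda'\in\Delta_{\lambda'}$. The following are equivalent.*

(a) *There is an equivalence from $(F,\Lambda)$ to $(F',\Lambda')$.*

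(b) *The poset of faces containing $\Lambda$ is isomorphic to the poset of faces containing $\Lambda'$.*

(c) *$\Lambda$ and $\Lambda'$ have the same number of bridges, and the same multiset of cores up to rotations and flips.*

(d) *There is a real-analytic symplectic equivalence $\varphi$ with $F'\circ\varphi-\Lambda'=T(F-\Lambda)$ for some $T\in GL_{n(n-1)/2}(\mathbb Z)$. Here the constant top row is omitted.*

This is a semi-global Delzant theorem of the kind asked for in [BMMT, §2]. Section 6 shows that it fails without regularity.

### Orthogonal orbits

Suppose $\lambda_j=-\lambda_{n+1-j}$ for all $j$, and put $\mathcal O^{\mathbb R}_\lambda=\{Z\in\mathcal O_\lambda:\bar Z=-Z\}$. With the restriction of $\omega$, this is a coadjoint orbit of $O(n)$. Every coadjoint orbit of $SO(n)$ is a component of such an orbit. The restriction of $F$ is the orthogonal Gelfand–Cetlin system, up to the customary Pfaffian signs, which are treated in Section 7.

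Let $\Lambda\in F(\mathcal O_\lambda^{\mathbb R})$. The *mirror* $(j,k)\mapsto(k+1-j,k)$ changes the sign of $\Lambda$ and the signs of flat segments. It pairs each island of value $c_C>0$ with one of value $-c_C$. It fixes each segment of value zero, so those segments are not flat. For an island $C$ of value zero, define $Y_C^{\mathbb R}$ like $Y_C$, with orthogonal groups in place of unitary groups.

**Theorem C.** *There is a real-analytic symplectomorphism from $\mathcal O_\lambda^{\mathbb R}\cap F^{-1}(\operatorname{St}\Lambda)$ onto the open subset $\Phi^{-1}(\operatorname{St}\Lambda)$ of*
$$\prod_{c_C>0}(M_C,2\omega_C)\times\prod_{c_C=0}T^*Y_C^{\mathbb R},$$
*and it carries $F$ to $\Phi$. Here $\omega_C$ is the reduced form on $M_C$. On $T^*Y_C^{\mathbb R}$, the map $\Phi$ is given by the same formula as before, with $g$ real and $X$ purely imaginary. On negative islands it is determined by the mirror.*

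## 3. Coordinates on a block

To a point of a block we attach a $d\times e$ matrix $P$, a column $x$ of length $d$, and a row $q$ of length $e$:

- up: $\ g=\begin{pmatrix}P\\ q\end{pmatrix}$ and $gXg^*=\begin{pmatrix}A&x\\ x^*&s\end{pmatrix}$;
- down: $\ g=\begin{pmatrix}P&x\end{pmatrix}$ and $X=\begin{pmatrix}B&-q^*\\ -q&s\end{pmatrix}$;
- flat: $\ P=g$, $\ x=z$ and $q=\varepsilon z^*g$.

In each case, the identity $gX=(gXg^*)g$ gives
$$PB-AP=xq. \tag{4}$$

The point $(g,X,z)$ can be recovered from $(A,B,P,x,q)$ by a real polynomial map. So these tuples embed the block as a closed analytic submanifold of a vector space. The group element $(a,b)$ sends a tuple to $(aAa^*,bBb^*,aPb^*,ax,qb^*)$.

Let $\alpha,\beta$ be the decreasingly ordered spectra of $A,B$. We say that they *interlace* if listing their entries alternately gives a weakly decreasing sequence. The list starts with $\beta_1$ for the types $\uparrow,+$, and with $\alpha_1$ for the types $\downarrow,-$. A point is *generic* if this sequence is strictly decreasing.

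**Lemma 1.** (a) *The pairs $(\alpha,\beta)$ that occur in a block are exactly the interlacing pairs. Each occurs on a single $U(d)\times U(e)$-orbit.*

(b) *Suppose $\alpha,\beta$ interlace strictly. The points with $A=\operatorname{diag}\alpha$ and $B=\operatorname{diag}\beta$ are exactly the tuples satisfying*
$$|x_j|^2=\frac{\prod_l|\alpha_j-\beta_l|}{\prod_{j'\ne j}|\alpha_j-\alpha_{j'}|},\qquad |q_l|^2=\frac{\prod_j|\beta_l-\alpha_j|}{\prod_{l'\ne l}|\beta_l-\beta_{l'}|},\qquad P_{jl}=\frac{x_jq_l}{\beta_l-\alpha_j}. \tag{5}$$

(c) *The generic points form a dense open set, on which the action is free.*

*Proof.* The map $(g,X)\mapsto(g^*,gXg^*)$ identifies a down block with an up block. It replaces the tuple by $(B,A,P^*,-q^*,x^*)$. So it suffices to treat up and flat blocks.

For these, the $U(e)$-orbits are parametrized by arbitrary triples $(A,x,s)$, respectively arbitrary pairs $(A,x)$. Write $\chi$ for characteristic polynomials. Schur complements and the rank-one determinant formula give the classical identities
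$$\begin{aligned}
\text{up:}&\quad \chi_B/\chi_A=t-s-x^*(t-A)^{-1}x, &\chi_A/\chi_B&=q(t-B)^{-1}q^*,\\
\text{flat:}&\quad \chi_B/\chi_A=1-\varepsilon x^*(t-A)^{-1}x, &\chi_A/\chi_B&=1+\varepsilon q(t-B)^{-1}q^*.
\end{aligned}$$

(a) Interlacing is necessary by the Cauchy and Weyl inequalities. Conversely, take an interlacing pair and cancel equal neighbors in pairs. What remains interlaces strictly. Hence $\prod(t-\beta_l)/\prod(t-\alpha_j)$ has only simple poles. Its residues are negative for $\uparrow,+$ and positive for $-$. Taking $A=\operatorname{diag}\alpha$, we can therefore choose $x$ (and $s$) to produce its partial fraction expansion.

The same expansion shows that $(\alpha,\beta)$ determines $s$ and the length of the projection of $x$ to each eigenspace of $A$. It therefore determines the orbit.

(b) Taking residues and using (4) shows that every such point satisfies (5). At least one such point exists, by (a). The diagonal torus of $U(d)\times U(e)$ acts simply transitively on the solutions of (5). So every solution is a point of the block.

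(c) The discriminant of $\chi_A\chi_B$ is a nonzero analytic function on the connected block. This gives density. Freeness follows from the simple transitivity in (b). ∎

## 4. Factorization

Let $\mathfrak U_k=T^*U(k)$ be the up block with $(d,e)=(k-1,k)$. Its interlacing condition is the $k$-th chain (1). In this section $\sigma,\tau$ run over the segments of that chain, in order.

We call a family $(A_\sigma,B_\sigma)$ of Hermitian matrices of sizes $(d_\sigma,e_\sigma)$ *separated* if, whenever $\sigma$ precedes $\tau$, every eigenvalue of $A_\sigma$ or $B_\sigma$ exceeds every eigenvalue of $A_\tau$ or $B_\tau$. Put
$$S_k=\Big\{p\in\mathfrak U_k:\ A=\bigoplus A_\sigma,\ B=\bigoplus B_\sigma\text{ for a separated family}\Big\}.$$
Let $S_k'\subset\prod_\sigma\mathfrak B_\sigma$ be the open set where the family $(A_\sigma,B_\sigma)$ is separated. The group $K=\prod_\sigma U(d_\sigma)\times U(e_\sigma)$ acts on both sets.

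For a point of $S_k$, split $P,x,q$ into blocks $P_{\sigma\tau},x_\sigma,q_\sigma$, and set
$$\rho_\sigma(t)=\Big|\prod_{\tau\ne\sigma}\frac{\chi_{B_\tau}(t)}{\chi_{A_\tau}(t)}\Big|^{1/2}.$$
The rational function inside the absolute value has no zero or pole on the spectra of $A_\sigma$ and $B_\sigma$. Evaluating it on either matrix gives an invertible Hermitian matrix $R$ that depends analytically on the data. The matrix $(R^2)^{1/4}$ is then analytic too. So the following tuple is an analytic function of the data:
$$\psi_\sigma=\Big(A_\sigma,\ B_\sigma,\ \rho_\sigma(A_\sigma)^{-1}P_{\sigma\sigma}\,\rho_\sigma(B_\sigma),\ \rho_\sigma(A_\sigma)^{-1}x_\sigma,\ q_\sigma\,\rho_\sigma(B_\sigma)\Big). \tag{6}$$

**Proposition 2.** *$S_k$ is a symplectic submanifold of $\mathfrak U_k$. The map $\psi=(\psi_\sigma)$ is a $K$-equivariant real-analytic diffeomorphism $S_k\to S_k'$, and $\psi^*\sum_\sigma\theta_\sigma=\theta|_{S_k}$.*

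*Proof.* **Step 1: the cross-section.** Let $\mathfrak m$ be the block off-diagonal part of $\mathfrak u(k-1)\oplus\mathfrak u(k)$, and let $p\in S_k$. Distinct diagonal blocks of $A$ have disjoint spectra, and likewise for $B$. So pairing the moment map $(A,-B)$ with the Lie bracket gives a nondegenerate form on $\mathfrak m$. Hence $\mathfrak m\cdot p$ is a symplectic subspace of dimension $\dim\mathfrak m$.

Near $p$, the set $S_k$ is the zero set of the $\mathfrak m$-components of the moment map. It is therefore a submanifold, and its tangent space is the symplectic orthogonal of $\mathfrak m\cdot p$. In particular it is symplectic, and
$$\dim S_k=\dim K+2k-1=\dim S_k'.$$
It also follows that the action map $U(k-1)\times U(k)\times S_k\to\mathfrak U_k$ is a submersion. So generic points are dense in $S_k$.

**Step 2: $\psi$ takes values in $S'_k$.** Formula (6) is $K$-equivariant. Consider a generic point with $A=\operatorname{diag}\alpha$ and $B=\operatorname{diag}\beta$. It satisfies (5).

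Let $j,l$ be indices belonging to $\sigma$. Dividing $|x_j|^2$ by $\rho_\sigma(\alpha_j)^2$ removes exactly the factors in (5) that come from other segments. So does multiplying $|q_l|^2$ by $\rho_\sigma(\beta_l)^2$. The third formula in (5) is preserved by (6). Thus $\psi_\sigma$ satisfies (5) for the spectra of $A_\sigma,B_\sigma$, which interlace strictly according to the type of $\sigma$. By Lemma 1(b), $\psi_\sigma\in\mathfrak B_\sigma$.

By equivariance this holds at all generic points. Since these are dense and $\mathfrak B_\sigma$ is closed, it holds on all of $S_k$.

**Step 3: the one-forms agree.** By (2), the forms $\psi^*\sum\theta_\sigma$ and $\theta$ agree on vectors tangent to $K$-orbits.

Let $S_+\subset S_k$ consist of the generic points with $A=\operatorname{diag}\alpha$, $B=\operatorname{diag}\beta$ and all $x_j,q_l>0$. By Lemma 1, $S_+$ meets every generic $K$-orbit, and the $2k-1$ invariant functions $(\alpha,\beta)$ are coordinates on it. Since $K$ acts freely there, counting dimensions gives
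$$T_pS_k=T_p(K\cdot p)\oplus T_pS_+\qquad(p\in S_+).$$

The points of $S_+$ and their images under $\psi$ have real coordinates $(g,X,z)$. On the real points of any block, $\theta$ vanishes: there $X$ is symmetric, $g^{-1}dg$ is antisymmetric, and $z^*dz$ is real. So the two forms agree on $T_pS_k$ for $p\in S_+$. By invariance and density they agree everywhere.

**Step 4: bijectivity.** By Step 3, $\psi$ is a symplectic map between manifolds of equal dimension. It is therefore a local analytic diffeomorphism.

The spectra of any point of $S'_k$ satisfy the whole chain (1). By Lemma 1(a) they occur in $S_k$, and they determine a single $K$-orbit in $S'_k$. So $\psi$ is onto.

Two generic points with the same image have the same spectra, so they lie in one $K$-orbit. They coincide because $K$ acts freely on their image.

Finally, suppose two distinct points had the same image. They would have disjoint neighborhoods mapped diffeomorphically onto the same open set. The generic parts of these neighborhoods would have dense open images in that set, and these images would meet. This contradicts injectivity on generic points. ∎

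## 5. Proof of Theorem A and the Corollary

By Lemma 1(a), $\Phi$ satisfies all the inequalities inside segments. So $\Phi^{-1}(\operatorname{St}\Lambda)$ is defined by the strict inequalities between segments, and is open.

Put $\Omega=F^{-1}(\operatorname{St}\Lambda)$. On $\Omega$, eigenvalues of $Z^{[k]}$ that belong to different clusters remain distinct. So the spectral subspace of each cluster depends analytically on $Z$.

Let $\widetilde\Omega$ consist of the tuples $(Z,u_1,\dots,u_n)$ with $Z\in\Omega$ and $u_k\in U(k)$, where the columns of $u_k$ indexed by a cluster span the spectral subspace of that cluster. This is an analytic principal $H$-bundle over $\Omega$. The action is $u_k\mapsto u_kh_k^{-1}$, where $h_k$ is the block-diagonal matrix formed by the row-$k$ components of $h$.

Define $p_k=(g_k,X_k)\in S_k$ by
$$g_k=(u_{k-1}\oplus1)^{-1}u_k,\qquad X_k=u_k^*Z^{[k]}u_k,$$
where $u_0$ is the empty matrix. With $D_\lambda=\operatorname{diag}\lambda$, this gives an $H$-equivariant map from $\widetilde\Omega$ to
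$$N=\Big\{(p_k)\in\prod_kS_k:\ B(p_{k-1})=A(p_k)\text{ for }2\le k\le n,\quad B(p_n)=D_\lambda\Big\}.$$
It has an analytic inverse, given by $u_k=(u_{k-1}\oplus1)g_k$ and $Z=u_nD_\lambda u_n^*$. Indeed, the equations defining $N$ give $Z^{[k]}=u_kX_ku_k^*$ by descending induction on $k$.

Since $A(p_k)=X_{k-1}$, we have
$$\operatorname{tr}(X_kg_k^{-1}dg_k)=\operatorname{tr}(X_ku_k^{-1}du_k)-\operatorname{tr}(X_{k-1}u_{k-1}^{-1}du_{k-1}).$$
So the sum of the forms $\theta$ of the $S_k$ telescopes to
$$\theta_\lambda=-i\operatorname{tr}(D_\lambda u_n^{-1}du_n).$$
By the Maurer–Cartan equation, $d\theta_\lambda(\xi u_n,\eta u_n)=i\operatorname{tr}(Z[\xi,\eta])$. Thus $d\theta_\lambda$ is the pullback of $\omega$.

Now apply Proposition 2 to every $p_k$, and then replace each $X_\sigma$ by $X_\sigma-c_\sigma I$. This subtracts $c_\sigma I$ from $A_\sigma$ and $B_\sigma$. The equations defining $N$ become the equations (3). The separation conditions become $\Phi\in\operatorname{St}\Lambda$, and $F$ becomes $\Phi$.

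We obtain an $H$-equivariant analytic diffeomorphism from $\widetilde\Omega$ onto the part of the level set in (3) that lies over $\Phi^{-1}(\operatorname{St}\Lambda)$. Under it,
$$\theta_\lambda=\sum_\sigma\theta_\sigma+\sum_\sigma c_\sigma\,d\arg\det g_\sigma. \tag{7}$$
The last sum is closed. Taking exterior derivatives and dividing by $H$ gives the symplectomorphism $\Psi$. ∎

*Proof of the Corollary.* (i) We have $\dim M_\Lambda=2\dim Y+2\sum_{\sigma\text{ flat}}m_\sigma$. So a Lagrangian fiber has no flat segments, and $M_\Lambda=T^*Y$.

The stated function becomes $\frac12\sum\operatorname{tr}X_\sigma^2$. This is the kinetic energy of a bi-invariant metric on $G$. It descends to the kinetic energy of the quotient metric on $G/H$, which has nonnegative curvature by O'Neill's formula. The power sums become $\operatorname{tr}B_{\gamma^-}^j$, which are polynomial in the momenta. They commute with the kinetic energy because it is bi-invariant.

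(ii) Pulled back to $U(n)$, the prequantum bundle is trivial with connection form $\theta_\lambda$. Since $H$ is connected, every loop in the fiber lifts to a loop in its preimage $G\subset\widetilde\Omega$. The holonomy is $\exp(\pm i\oint\theta_\lambda)$. By (7), on $G$ we have $\theta_\lambda=\sum c_\sigma\,d\arg\det g_\sigma$. Its periods lie in $2\pi\mathbb Z$ exactly when all $c_\sigma$ are integers. ∎

## 6. Proof of Theorem B

### Removing traces

An edge $\ell$ of $\Gamma$ lies in a segment $\sigma$. It corresponds to two consecutive terms of the interlacing sequence of $\mathfrak B_\sigma$. Call their difference the *gap* $\delta_\ell\ge0$. Gaps do not change when a scalar matrix is added to $X$.

Let $\mathfrak B^\circ=\{\det g=1,\ \operatorname{tr}X=0\}\subset\mathfrak B$. This is $T^*SU(m)$ or $T^*SU(m)\times\mathbb C^m$. The moment map of $SU(d)\times SU(e)$ on it is $(A^\circ,-B^\circ)$, where $A^\circ,B^\circ$ are the traceless parts. Let $M_\Lambda^\circ$ be the reduction of $\prod\mathfrak B^\circ_\sigma$ at zero by $H^\circ=\prod SU(|\gamma|)$.

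Let $r$ be the number of islands that miss the top row. The values on these islands are coordinates on the smallest face containing $\Lambda$. So that face has dimension $r$.

**Lemma 3.** *There is an analytic symplectomorphism $M_\Lambda\cong(T^*S^1)^r\times M^\circ_\Lambda$ that preserves the gaps. The $r$ momenta are the values of $\Phi-\Lambda$ at the highest positions of the islands that miss the top row.*

*Proof.* Each such island ends in a *terminal* segment with $(d,e)=(1,0)$, whose block is $T^*S^1$. The other segments are the $\gamma^-$, one for each cluster $\gamma$.

Working upwards through the rows, we can use $\det h_\gamma$ to arrange $\det g_{\gamma^-}=1$. The subgroup preserving these conditions is $H^\circ$. Under these conditions, neither $\sum\theta_\sigma$ nor the traceless parts of the equations (3) involve the numbers $\operatorname{tr}X_{\gamma^-}$. Working downwards, the equations $\operatorname{tr}B_{\gamma^-}=\operatorname{tr}A_{\gamma^+}$ determine these numbers uniquely and analytically from the other variables. Forgetting them gives the isomorphism. ∎

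In particular, the fiber is $(S^1)^r\times\big(\prod SU(m_\sigma)\big)/H^\circ$, and the second factor is simply connected. So the first Betti number of the fiber is $r$, as was known from [CKO].

The implication (d)⇒(a) is trivial. We prove the other three.

### (a) implies (b)

The maps $F,F'$ are closed, so an equivalence induces a homeomorphism $h:W\to W'$. By the Betti number computation, $h$ preserves the dimension of the smallest face containing a point.

Let $f$ be a face containing $\Lambda$. Intersect its relative interior with a small convex neighborhood of $\Lambda$. The result is connected and has $\Lambda$ in its closure. The relative interiors of the faces of a fixed dimension are the connected components of their union. So $h$ maps this set into the relative interior of a single face $f'$, and $f'$ contains $\Lambda'$.

The map $f\mapsto f'$ preserves inclusions by continuity. Its inverse is obtained in the same way from $h^{-1}$.

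### (b) implies (c)

Draw the position $(j,k)$ at the point $(2j-k,k)$. Then $\Gamma$ is a subgraph of a rotated square grid. For a function $y$ on positions, let $\delta_\ell(y)$ be its value at the left end of $\ell$ minus its value at the right end. Let $E$ be the edge set of $\Gamma$, and let $V\subset\mathbb R^E$ be the image of $\delta$. Then $V^\perp$ is the cycle space of $\Gamma$.

By regularity, each island contains at most one top position. So any function can be made to vanish on the top row by adding constants on islands. The tangent cone of $\Delta_\lambda$ at $\Lambda$, modulo its largest linear subspace, is therefore
$$\Pi=V\cap\mathbb R_{\ge0}^E.$$

*The face poset determines $V$.* We use two standard facts about order cones (compare [St]).

First, the edges define distinct facets of $\Pi$. The function $y_{j,k}=k-2j$ has all gaps equal to $1$, so $\Pi$ spans $V$. Lower this function by $\frac12$ at the left end of $\ell$, and raise it by $\frac12$ at the right end. Then $\delta_\ell=0$ and all other gaps are positive.

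Second, $\Pi$ is generated by vectors with entries $0$ and $1$. Indeed, a function with nonnegative gaps is a constant plus a nonnegative combination of the indicator functions of its superlevel sets.

So each extreme ray of $\Pi$ is spanned by the $0/1$ vector that vanishes exactly at the facets containing the ray. An isomorphism of face posets therefore gives a bijection $E\to E'$ that carries $\Pi$ onto $\Pi'$. It then carries $V^\perp$ onto $V'^\perp$.

*Squares.* The support of a nonzero vector of $V^\perp$ contains a cycle. Hence the vectors of $V^\perp$ with exactly four nonzero entries are the nonzero multiples of
$$(\text{two lower edges})-(\text{two upper edges})$$
of a grid square contained in $\Gamma$. So our bijection maps squares to squares. At each square, it either preserves or exchanges the upper and lower pairs of edges.

Let $Q$ be the directed graph whose vertices are the squares, with an arrow $s\to s'$ when an upper edge of $s$ is a lower edge of $s'$.

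The squares correspond to the pairs of adjacent positions in a cluster, which are their left and right corners. Three consecutive positions of a segment form half of a square. Hence the squares of the two clusters of a segment, read from left to right, form a path in $Q$ that alternates between the two rows. Every arrow lies on such a path. It follows that the components of $Q$ correspond to the cores, and the edges lying in no square correspond to the bridges. In particular, the numbers of bridges agree.

*Comparing cores.* An edge shared by two squares is upper for one and lower for the other. So on each component of $Q$, our bijection preserves all arrows or reverses all arrows. A rotation of a core turns its picture through $180^\circ$ and reverses its arrows. After rotations, we may therefore assume that all arrows are preserved.

An arrow raises the row by one. So corresponding cores have the same number of squares in each successive row, and hence the same cluster sizes.

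Consider a segment whose two clusters both have size at least two. The bijection preserves or reverses the left-to-right order of its path. Two segments that share a cluster of size at least three behave alike, because their paths share at least two squares. So the behavior is constant between consecutive clusters of size two.

For a flat segment, the two ends of the path lie in different rows. Its sign is $+$ exactly when the left end lies in the upper row. Thus the sign changes exactly when the order is reversed. The two words therefore differ by flips.

### (c) implies (d)

Since $SU(1)$ is trivial, $M^\circ_\Lambda$ is a product with one factor for each bridge and each core. We show that the moves induce symplectomorphisms of these factors that permute the gaps.

*Rotation.* On each block of the core apply
$$(g,X,z)\mapsto(g',X',z')=\big(g^{-1},\ -gXg^*+\varepsilon zz^*,\ g^{-1}z\big),$$
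and then remove the trace of $X'$. This is a diffeomorphism from $\mathfrak B^\circ$ of type $(d,e,\varepsilon)$ to $\mathfrak B^\circ$ of type $(e,d,\varepsilon)$.

Put $\kappa=dg\,g^{-1}$. Then $g'^{-1}dg'=-\kappa$ and $z'^*dz'=z^*dz-z^*\kappa z$. Since $\operatorname{Im}(z^*\kappa z)=-iz^*\kappa z$, the form $\theta$ is preserved. The map exchanges the two group actions, sends $(A^\circ,B^\circ)$ to $(-B^\circ,-A^\circ)$, and reverses the list of gaps. After reversing the order of the blocks, it descends to the reductions.

*Flip.* The map
$$(g,X,z)\mapsto(\bar g,-\bar X,\bar z)$$
takes type $(d,e,\varepsilon)$ to type $(d,e,-\varepsilon)$. It preserves $\theta$, sends $(A,B)$ to $(-\bar A,-\bar B)$, and reverses the list of gaps. It is equivariant with respect to complex conjugation of the groups. In particular, it identifies the bridges of the two signs.

Apply this map to all blocks between two clusters of size two. For $J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$ we have
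$$\bar h=JhJ^{-1}\quad(h\in SU(2)),\qquad-\overline{A^\circ}=JA^\circ J^{-1}.$$
Now act by $J^{-1}$ at the lower end of the first of these blocks and at the upper end of the last. At both ends, the composite is $SU(2)$-equivariant and preserves the moment map. Extended by the identity on the other blocks, it descends to the reductions.

Thus (c) gives a symplectomorphism $M^\circ_\Lambda\cong M^\circ_{\Lambda'}$ that permutes the gaps. Comparing dimensions gives $r=r'$, so $M_\Lambda\cong M_{\Lambda'}$ by Lemma 3.

The gaps and the $r$ momenta are integral linear functions of $\Phi-\Lambda$. Conversely, $\Phi-\Lambda$ is an integral linear function of them. So $\Phi-\Lambda$ and $\Phi'-\Lambda'$ are integral linear functions of each other. Their images have nonempty interior, so the two linear maps are mutually inverse. Theorem A now gives (d). ∎

### Two examples

*The fiber does not determine the singularity.* Take $n=7$. Draw an island starting at $(1,1)$ with core $\uparrow\uparrow++\downarrow\downarrow$ or $\uparrow\uparrow+-\downarrow\downarrow$. Give it the value $0$. Give the positions to its left the values $k-2j+7$, and those to its right the values $k-2j-7$. Both arrays have regular top rows, and both fibers are $(S^1)^7\times SU(3)$. The two cores are not related by moves. So the two singularities are not even topologically equivalent.

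*Regularity is necessary.* Take $\lambda=(3,3,1,0)$ and the array with lower rows $(c)$, $(c,c)$, $(3,c,\frac12)$. For both $c=3$ and $c=1$, the tangent cone is $\mathbb R\times\mathbb R_{\ge0}\times(\text{cone over a square})$. The fiber $G/H$ is $S^1$ for $c=3$, and $S^1\times S^3$ for $c=1$. So (b) does not imply (a) on this orbit.

## 7. Proof of Theorem C

The orbit $\mathcal O^{\mathbb R}_\lambda$ is the fixed set of the symplectic involution $Z\mapsto-\bar Z$, which preserves $\Omega$. Lift the involution to $\widetilde\Omega$ by conjugating each $u_k$ and reversing the order of its column blocks.

On $S_k$, this replaces the data $(A_\sigma,B_\sigma,P_{\sigma\sigma},x_\sigma,q_\sigma)$ by
$$(-\bar A,\,-\bar B,\,\bar P,\,-\bar x,\,\bar q)\quad\text{of the mirror segment }\sigma'. \tag{8}$$
It replaces $\rho_\sigma(t)$ by $\rho_{\sigma'}(-t)$. So by (6), and since $c_{\sigma'}=-c_\sigma$, the involution is also given by (8) on the blocks of the model.

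In the coordinates $(g,X,z)$, formula (8) reads $(\bar g,-\bar X,-\bar z)$ on up and flat blocks. On each down block, change variables by
$$(g,X)\mapsto(g\nu,\nu^{-1}X\nu),\qquad\nu=\operatorname{diag}(1,\dots,1,i).$$
This preserves $\theta$, $A$, $B$ and the group action, and it turns (8) into $(\bar g,-\bar X)$. These formulas preserve $\sum\theta_\sigma$ and define an involution of all of $M_\Lambda$. By Theorem A, it remains to find its fixed set.

For a mirror pair $C\ne C'$, the fixed set in $M_C\times M_{C'}$ is the graph of a symplectomorphism. It is therefore $(M_C,2\omega_C)$.

For an island of value zero, the involution is the cotangent lift of complex conjugation on $Y_C$. Its fixed set is the cotangent bundle of the fixed set in $Y_C$.

Suppose the class of $g$ is fixed, so that $\bar g=h\cdot g$. Freeness gives $\bar hh=1$. Each component of $h$ is then a symmetric unitary matrix, so $h=e^{iR}$ with $R$ real symmetric. The point $e^{iR/2}\cdot g$ is real. By freeness again, two real points in one orbit differ by a real group element, and the same holds infinitesimally. So $Y_C^{\mathbb R}$ embeds onto the fixed set in $Y_C$. ∎

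**Pfaffian signs.** For $SO(n)$, one customarily multiplies $F_{k/2,k}$, for even $k$, by the sign of $\operatorname{Pf}(iZ^{[k]})$. If $\Lambda_{k/2,k}>0$, this sign is locally constant on $\Omega\cap\mathcal O_\lambda^{\mathbb R}$.

Otherwise, let $\gamma$ be the zero cluster of row $k$. On the orthogonal complement of its real spectral subspace, $iZ^{[k]}$ is a nondegenerate skew form. This orients the complement, and hence the subspace, continuously. In the model, the required sign is that of the Pfaffian of $iB_{\gamma^-}$ with respect to this orientation.
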